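\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{\mathsf{Hom}}}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\cok}{\opname{cok}\nolimits}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\xra}[1]{\xrightarrow{\,#1\,}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[A short proof of the Keller--Reiten theorem]
{A short proof of the Keller--Reiten theorem\\ on cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

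\begin{abstract}
We give a short proof of the theorem of Keller and Reiten that a
cluster tilting subcategory of a $2$-Calabi-Yau triangulated category
is Gorenstein of dimension at most one and stably $3$-Calabi-Yau.
Each Cohen-Macaulay module has a right resolution which begins with
two projectives and continues with three injectives, and we read off
the duality from it. One application of the octahedral axiom then
shows that the Serre functor is the third suspension as a triangle
functor. This holds even if the ambient category is only weakly
$2$-Calabi-Yau.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\cc$ a $\Hom$-finite triangulated $k$-category
which is $2$-Calabi-Yau. The first examples to have in mind are the
cluster categories of \cite{BMRRT} and \cite{CCS}, \emph{cf.}\
\cite{Keller05}. The endomorphism algebras of their cluster tilting
objects are the cluster-tilted algebras of \cite{BMR}.

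Let $\ct\subset\cc$ be a cluster tilting subcategory, possibly with
infinitely many indecomposables. Keller and Reiten \cite{KR} proved
that the category $\mod\ct$ of finitely presented $\ct$-modules is
Gorenstein of dimension at most $1$, and that its stable Cohen-Macaulay
category is $3$-Calabi-Yau. Koenig and Zhu \cite{KZ} removed the
Calabi-Yau hypothesis from the first statement. Both statements were
proved again, in wider settings, by Iyama and Oppermann
\cite[section~5]{IO} and by Beligiannis \cite[Theorems 5.2 and 5.4]{Bel}.
The selfinjective case is also treated in \cite{GKO}, by means of
$n$-angulated categories.

The difficulty lies in the second statement. The proof in \cite{KR}
first shows that the suspension of $\cc$ induces an equivalence $\tau$
from the projectively to the injectively stable module category, and
establishes the Auslander-Reiten formula for $\tau$. It then describes
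$\Ext^2$ as a kernel between injectively stable morphism spaces, and
finally compares the extension groups of arbitrary modules with
morphism spaces in the stable Cohen-Macaulay category.

We will replace these steps by one exact sequence. Let $X$ be a
Cohen-Macaulay module with a projective presentation $P_1\to P_0\to X$,
and let $\nu$ be the Nakayama functor. Two triangles of $\cc$ give a
resolution
\begin{equation}\label{eq:intro}
0\to X\to P^0\to P^1\to \nu P_1\to \nu P_0\to \nu P^0
\end{equation}
in which $P^0$ and $P^1$ are projective and $X\to P^0$ is a left
approximation by projectives. If $Y$ is Cohen-Macaulay, this resolution
computes $\Ext^3(Y,X)$, as the homology of $\Hom(Y,?)$ on its last three
terms. But that complex is the dual of
\[
\Hom(P^0,Y)\to\Hom(P_0,Y)\to\Hom(P_1,Y),
\]
whose homology is the stable morphism space $\sHom(X,Y)$. This is the
required duality. We need neither the functor $\tau$, nor the
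Auslander-Reiten formula, nor the injectively stable category, and we
use Serre duality in $\cc$ only between objects of $\ct$.

The Calabi-Yau property is defined in \cite{KR} by an isomorphism of
triangle functors, whereas the argument written out there constructs
the duality between morphism spaces. In our approach the compatibility
with the suspension is easy to check: by the octahedral axiom, the
sequence (\ref{eq:intro}), started one step later, is a sequence of the
same kind for the cosyzygy of $X$.

The two halves of (\ref{eq:intro}) are not new. The right half, and the
computation with the dual complex, go back to Auslander and Reiten
\cite{AR}, where they underlie the formula named after them. The left
half is the sequence $0\to X\to P^0\to P^1\to\tau X\to 0$ by which
Garcia Elsener and Schiffler \cite[section~3]{GS} show that
$\Omega^2\tau X\cong X$. Theirs is the closest earlier argument we know;
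for its link with the Calabi-Yau property see the appendix to
\cite{GE}. The idea of obtaining an isomorphism of triangle functors by
rotating such sequences is due to Heller \cite{Heller}, and is used in
the selfinjective case in \cite{GKO}. Our contribution is to splice the
two halves and to obtain both the duality and its compatibility with
the suspension directly from the result.

In section~\ref{s:Gorenstein}, we prove the Gorenstein property. Here
we only condense the argument of \cite{KR}, which is already short. In
section~\ref{s:CY}, we prove the Calabi-Yau property. Apart from
elementary homological algebra, we quote two general results, both of
which serve only to translate between equivalent definitions:
Buchweitz's description of the stable Cohen-Macaulay category and the
description of the Calabi-Yau property by traces. The relative
dualities of \cite[sections 4 and 5]{KR} are not considered here.

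\section{The Gorenstein property}\label{s:Gorenstein}

\subsection{The setting}\label{ss:setting}
Let $k$ be a field and put $D=\Hom_k(?,k)$. Let $\cc$ be a $k$-linear
triangulated category with suspension $S$, split idempotents and
finite-dimensional morphism spaces. We assume given bifunctorial
isomorphisms
\[
\cc(L,S^2M)\cong D\cc(M,L),\qquad L,M\in\cc,
\]
and require no compatibility with $S$. Let $\ct$ be a \emph{cluster
tilting subcategory}: a contravariantly finite full subcategory such
that
\[
M\in\ct \iff \cc(T,SM)=0 \text{ for all } T\in\ct.
\]
We write $\mod\ct$ for the category of finitely presented contravariant
$k$-linear functors from $\ct$ to vector spaces, and put
$FM=\cc(?,M)|\ct$. The functor $F$ is homological, is fully faithful on
$\ct$ and vanishes on $S\ct$.

For $P=FT$ with $T\in\ct$, put $\nu P=FS^2T\cong D\cc(T,?)|\ct$. This is
a functor of $P$. By the Yoneda lemma, we have for each $Y\in\mod\ct$ a
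perfect pairing of finite-dimensional spaces
\[
\pair{\ }{\ }:\Hom(Y,\nu P)\times\Hom(P,Y)\to k.
\]
Its naturality in $Y$ and in $P$ means that
\begin{equation}\label{eq:pairing}
\pair{cf}{a}=\pair{c}{fa}\qquad\text{and}\qquad
\pair{(\nu g)c}{a}=\pair{c}{ag}
\end{equation}
whenever these expressions are defined.

A \emph{presentation} of $M\in\cc$ is a triangle
\[
T_1\xra{d}T_0\xra{p}M\xra{w}ST_1
\]
with $T_0,T_1\in\ct$. Since $FST_1=0=FST_0$, its long exact sequence
contains the two pieces
\begin{gather}
FS^{-1}M\to FT_1\xra{Fd}FT_0\xra{Fp}FM\to 0, \label{eq:A}\\
0\to FSM\xra{FSw}\nu FT_1\xra{\nu Fd}\nu FT_0\to FS^2M. \label{eq:B}
\end{gather}

\subsection{The first main result}\label{ss:Gorenstein}

\begin{proposition}
\begin{itemize}
\item[a)] Every $M\in\cc$ has a presentation. In any presentation, $p$
is a right $\ct$-approximation and $w$ a left $S\ct$-approximation.
\item[b)] The category $\mod\ct$ is abelian, and $F$ induces an
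equivalence from $\cc/(S\ct)$ to $\mod\ct$, where $(S\ct)$ is the ideal
of morphisms factoring through $S\ct$.
\item[c)] There are enough projectives and enough injectives in
$\mod\ct$, and $F$ identifies them with $\ct$ and $S^2\ct$ respectively.
The projectives are covariantly finite and the injectives
contravariantly finite.
\item[d)] Projectives have injective dimension at most $1$, and
injectives have projective dimension at most $1$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Complete a right $\ct$-approximation $p:T_0\to M$ to a triangle as
above. As $Fp$ is surjective and $FST_0=0$, we get $FST_1=0$, that is,
$T_1\in\ct$. The approximation properties follow from
$\cc(\ct,S\ct)=0$.

b) By a) and (\ref{eq:A}), every $FM$ is finitely presented. Now let $d$
be any morphism of $\ct$ and $M$ its cone. By (\ref{eq:A}), the kernel
of $Fd$ is finitely generated, so $\mod\ct$ is abelian; and the cokernel
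of $Fd$ is $FM$, so $F$ is essentially surjective. Given $f:FM\to FL$,
the Yoneda lemma yields $g:T_0\to L$ with $Fg=f\circ Fp$ and $gd=0$.
Thus $g=mp$ for some $m:M\to L$, and $Fm=f$. Finally, $Fm=0$ if and only
if $mp=0$, if and only if $m$ factors through $w$.

c) For $T\in\ct$, the module $FT$ is projective, and the pairing shows
that $\nu FT$ is injective. By (\ref{eq:A}) for $M$ and (\ref{eq:B}) for
$S^{-1}M$, each module $FM$ is a quotient of some $FT$ and a submodule
of some $\nu FT$. The functor $F$ is fully faithful on $\ct$ and, by b)
and $\cc(S\ct,S^2\ct)=0$, on $S^2\ct$. Since idempotents split, there are
no further projectives or injectives.

Rotating a presentation of $SM$ gives a triangle
\begin{equation}\label{eq:copres}
M\xra{u}U\xra{v}V\xra{h}SM
\end{equation}
with $U,V\in\ct$. In any such triangle, $u$ is a left
$\ct$-approximation, because $\cc(S^{-1}V,\ct)=0$. As $F$ is full, $Fu$
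is a left approximation by projectives. In the same way, a right
$\ct$-approximation of $S^{-2}M$ yields a right approximation of $FM$ by
injectives.

d) Take $M=S^2T$ in (\ref{eq:A}) and $M=S^{-1}T$ in (\ref{eq:B}), and
use $FST=0$.
\end{proof}

\begin{corollary}
A finite projective or injective dimension in $\mod\ct$ is at most $1$.
In particular, $\mod\ct$ is hereditary if its global dimension is finite.
\end{corollary}

\begin{proof}
If $X$ has finite projective dimension $n\geq1$, then $\Ext^n(X,P)\neq0$
for the last term $P$ of a projective resolution of length $n$. So $n=1$
by d). The other case is dual.
\end{proof}

\section{The Calabi-Yau property}\label{s:CY}

\subsection{Reminder on Cohen-Macaulay modules}\label{ss:CM}
A module $X\in\mod\ct$ is \emph{Cohen-Macaulay} if $\Ext^i(X,P)=0$ for
all $i>0$ and all projectives $P$.

\begin{lemma}
The Cohen-Macaulay modules are the submodules of projectives. If $FM$ is
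Cohen-Macaulay and $U,V\in\ct$ in the triangle \textup{(\ref{eq:copres})},
then $Fu$ is a monomorphism with Cohen-Macaulay cokernel.
\end{lemma}

\begin{proof}
If $X\subset Q$ with $Q$ projective, then
$\Ext^i(X,P)\cong\Ext^{i+1}(Q/X,P)=0$ for $i>0$, by part d) of
proposition~\ref{ss:Gorenstein}. Conversely, embed a Cohen-Macaulay
module $X$ into an injective $I$ and take a projective resolution
$0\to Q_1\to Q_0\to I\to0$. Since $\Ext^1(X,Q_1)=0$, the embedding lifts
to $Q_0$. Hence every left approximation of $X$ by projectives is a
monomorphism. This applies to $Fu$, whose cokernel embeds into $FV$.
\end{proof}

Thus the Cohen-Macaulay modules form a Frobenius category which contains
all syzygies and whose projective-injectives are the projective modules.
For an abelian category with enough projectives and this property,
Buchweitz's theorem (\cite[4.4.1]{Buchweitz}, \emph{cf.}\ \cite{Happel}
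and \cite{BJO}) states that the canonical functor from the stable
category of this Frobenius category to the quotient of the bounded
derived category by the bounded complexes of projectives is a triangle
equivalence. We denote this quotient by $\cs$, call it the \emph{stable
Cohen-Macaulay category} of $\mod\ct$, and write $[1]$ for its
suspension. For Cohen-Macaulay modules $X$ and $Y$, the canonical maps
\begin{equation}\label{eq:stable}
\sHom(X,Y)\to\cs(X,Y)\quad\text{and}\quad
\Ext^n(Y,X)\to\cs(Y,X[n]),\quad n\geq1,
\end{equation}
are therefore bijective; both sides of the second are
$\sHom(\Omega^nY,X)$. Here $\sHom$ denotes morphisms modulo those
factoring through a projective.

We view extension classes as morphisms in $\cd^b(\mod\ct)$ and omit the
shifts in Yoneda products: $\alpha\beta$ stands for
$\alpha[n]\circ\beta$ if $\beta$ has degree $n$.

\subsection{Reminder on traces}\label{ss:traces}
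A $\Hom$-finite triangulated category is \emph{$d$-Calabi-Yau} if it has
a Serre functor which is isomorphic to $[d]$ as a triangle functor. By
\cite[Proposition~2.2]{Keller08}, this amounts to the existence of
linear forms $t_X:\Hom(X,X[d])\to k$ such that
\begin{itemize}
\item[T1)] the pairing $(\xi,a)\mapsto t_X(\xi a)$ between
$\Hom(Y,X[d])$ and $\Hom(X,Y)$ is perfect,
\end{itemize}
and $t_X(g[i]\circ f)=(-1)^{ij}\,t_Y(f[j]\circ g)$ for all $f:X\to Y[i]$
and $g:Y\to X[j]$ with $i+j=d$. For $d=3$, the sign is always $+1$, so
that this identity follows from
\begin{itemize}
\item[T2)] $t_X(\xi a)=t_Y(a[3]\circ\xi)$ for $a:X\to Y$ and
$\xi:Y\to X[3]$,
\item[T3)] $t_{X[1]}(\xi[1])=t_X(\xi)$ for $\xi:X\to X[3]$.
\end{itemize}
Conditions T1) and T2) say that $[3]$ is a Serre functor, and T3) is the
compatibility with the suspension. By T2), the forms are invariant under
isomorphisms. So in $\cs$ it is enough to construct them, and to check
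the conditions, for Cohen-Macaulay modules.

\subsection{The second main result}\label{ss:theorem}
We keep the assumptions of section~\ref{ss:setting}.

\begin{theorem}
The category $\cs$ is $3$-Calabi-Yau: it has a Serre functor, which is
isomorphic to $[3]$ as a triangle functor.
\end{theorem}

The proof is given in section~\ref{ss:proof}. For modules which need not
be Cohen-Macaulay, we recover the formula of \cite{KR}.

\begin{corollary}
Let $X,Y\in\mod\ct$ and let $X\to I$ be a monomorphism into an
injective. Then
$D\Ext^2(Y,X)\cong\cok\bigl(\Ext^1(I,Y)\to\Ext^1(X,Y)\bigr)$.
\end{corollary}

\begin{proof}
Since $\Omega X$ and $\Omega Y$ are Cohen-Macaulay, (\ref{eq:stable})
gives
\[
\Ext^2(Y,X)\cong\Ext^1(\Omega Y,X)\cong\Ext^2(\Omega Y,\Omega X)
\cong\cs(Y,X[2])
\]
for all modules $X$ and $Y$. As $I$ has projective dimension at most
$1$, the cokernel in question is
$\Ext^2(I/X,Y)\cong\cs(X[1],Y[2])$. By the theorem, this is dual to
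$\cs(Y,X[2])$.
\end{proof}

\subsection{An example}
Consider, as in \cite{KR}, the cluster-tilted algebra of type $A_4$ whose
quiver consists of an arrow $1\to2$ and a cycle $2\to3\to4\to2$, the
paths of length two on the cycle being zero. Write $P(i)$, $I(i)$ and
$E(i)$ for the indecomposable projective, injective and simple modules,
with the convention that $P(1)$ is simple. The socle $E(3)$ of $P(4)$ is
Cohen-Macaulay and is presented by $P(2)\to P(3)$. Its resolution
(\ref{eq:intro}) is
\[
0\to E(3)\to P(1)\oplus P(4)\to P(2)\to I(2)\to I(3)\to I(1)\oplus I(4).
\]
Applying $\Hom(E(3),?)$ to the last three terms gives $0\to k\to0$. So
$\Ext^3(E(3),E(3))$ is one-dimensional, like $\sHom(E(3),E(3))$.

\subsection{Proof of the theorem}\label{ss:proof}
We use the same letter for a morphism of $\cc$ and its image under $F$.

\medskip\noindent
\emph{Step 1: the resolution.}
Let $X=FM$ be Cohen-Macaulay. Choose a presentation $\Delta$ of $M$ and
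a second triangle $\nabla$,
\[
\Delta:\ T_1\xra{d}T_0\xra{p}M\xra{w}ST_1,\qquad
\nabla:\ M\xra{u}U\xra{v}V\xra{h}SM,
\]
such that $U\in\ct$ and $Fu$ is a monomorphism. Call $\nabla$
\emph{standard} if $V\in\ct$ as well. By lemma~\ref{ss:CM}, a standard
$\nabla$ exists. Put $P_i=FT_i$ and $P^0=FU$, and let $Z\subset\nu P_0$
be the image of $\nu d$. As $FSU=0$, the sequence
$0\to X\to P^0\to FV\to FSM\to0$ is exact. Splicing it with
(\ref{eq:B}), we obtain the exact sequence
\begin{equation}\label{eq:R}
0\to X\xra{u}P^0\xra{v}FV\xra{(Sw)h}\nu P_1\xra{\nu d}Z\to0.
\end{equation}
Let $\delta_0,\delta_1,\delta_2$ be the classes of its three short exact
pieces, from left to right, and put
$e=\delta_0\delta_1\delta_2\in\Ext^3(Z,X)$.

Suppose that $\nabla$ is standard, and let $(\wt\Delta,\wt\nabla)$ be any
choice of triangles as above for a Cohen-Macaulay module $\wt X$. A
morphism $f:X\to\wt X$ lifts to the projective presentations, hence to a
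morphism of triangles $(f_1,f_0,m):\Delta\to\wt\Delta$ with $Fm=f$.
Since $u$ is a left $\ct$-approximation, $m$ also extends to a morphism
$\nabla\to\wt\nabla$. Together, these give a morphism between the two
sequences (\ref{eq:R}). Its end terms are $f$ and the restriction
$z:Z\to\wt Z$ of $\nu f_0$. Therefore
\begin{equation}\label{eq:N}
fe=\wt e\,z.
\end{equation}
Taking the identity of $\Delta$ for $(f_1,f_0,m)$, we see that $e$
\emph{depends only on $\Delta$, and not on $\nabla$}.

\medskip\noindent
\emph{Step 2: the duality.}
Let $\nabla$ be standard. For any module $Y$, consider the complex
\[
\Hom(P^0,Y)\xra{?\circ up}\Hom(P_0,Y)\xra{?\circ d}\Hom(P_1,Y).
\]
Its cycles are the maps $ap$ with $a:X\to Y$. Such a cycle is a boundary
if and only if $a$ factors through $u$, that is, through a projective.
So the homology is $\sHom(X,Y)$. Hence the dual complex
\begin{equation}\label{eq:dual}
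\Hom(Y,\nu P_1)\xra{\nu d\,\circ ?}\Hom(Y,\nu P_0)
\xra{\nu(up)\circ ?}\Hom(Y,\nu P^0)
\end{equation}
has homology $D\sHom(X,Y)$, a cycle $c$ giving the form
$a\mapsto\pair{c}{ap}$.

For projective $Y$, this homology vanishes. Thus $Z$ is the kernel of
$\nu(up)$, and for every $Y$ the cycles of (\ref{eq:dual}) are the
morphisms $c:Y\to Z$.

Now let $Y$ be Cohen-Macaulay. The three middle terms of (\ref{eq:R})
are projective or injective, so $\Ext^i(Y,?)$ vanishes on them for
$i>0$. By dimension shifting, $c\mapsto ec$ identifies the homology of
(\ref{eq:dual}) with $\Ext^3(Y,X)$. We have obtained a perfect pairing
\[
\beta:\Ext^3(Y,X)\times\sHom(X,Y)\to k,\qquad
\beta(ec,a)=\pair{c}{ap}.
\]
For $f:X\to\wt X$ and $a:\wt X\to Y$, formulas (\ref{eq:N}) and
(\ref{eq:pairing}) give
\begin{equation}\label{eq:nat}
\wt\beta(fec,a)=\pair{(\nu f_0)c}{a\wt p\,}=\pair{c}{a\wt pf_0}
=\pair{c}{afp}=\beta(ec,af).
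\end{equation}
With $f=\id_X$, this shows that $\beta$ is independent of all choices.
Define $t_X(\xi)=\beta(\xi,\id_X)$ for $\xi\in\Ext^3(X,X)$, that is,
\begin{equation}\label{eq:trace}
t_X(ec)=\pair{c}{p}\qquad\text{for } c:X\to Z.
\end{equation}
For $\xi\in\Ext^3(Y,X)$ and $a:X\to Y$, we have
$\beta(\xi,a)=t_X(\xi a)$ by (\ref{eq:pairing}) and
$\beta(\xi,a)=t_Y(a\xi)$ by (\ref{eq:nat}). In view of
(\ref{eq:stable}), this proves T1) and T2). Thus $[3]$ is a Serre
functor of $\cs$.

\medskip\noindent
\emph{Step 3: compatibility with the suspension.}
We keep the standard triangle $\nabla$ and complete $up$ to a triangle
\[
\Delta':\ T_0\xra{up}U\xra{p'}M'\xra{w'}ST_0.
\]
This is a presentation of $M'$. The module $X'=FM'$ is the cokernel of
$u:X\to P^0$. So it is Cohen-Macaulay, and $\delta_0:X'\to X[1]$ is
invertible in $\cs$. The octahedral axiom for the composition $up$
provides a triangle
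\[
ST_1\xra{i}M'\xra{u'}V\xra{(Sw)h}S^2T_1
\quad\text{with}\quad u'p'=v\quad\text{and}\quad w'i=-Sd.
\]
We rotate it to
\[
\nabla':\ M'\xra{u'}V\xra{(Sw)h}S^2T_1\xra{-Si}SM'.
\]
Here $V\in\ct$, and $u':X'\to FV$ is the monomorphism induced by $v$. So
Step~1 allows us to use $\nabla'$, although it need not be standard, to
compute the class $e'$ attached to $\Delta'$. Since $(Sw')(-Si)=S^2d$,
the sequence (\ref{eq:R}) for $(\Delta',\nabla')$ is
\[
0\to X'\xra{u'}FV\xra{(Sw)h}\nu P_1\xra{\nu d}\nu P_0\xra{\nu(up)}Z'\to0.
\]
Hence $e'=\delta_1\delta_2\delta_3$, where $\delta_3$ is the class of
$0\to Z\to\nu P_0\to Z'\to0$. In particular, $\delta_0e'=e\delta_3$.

Let $\xi=ec$ with $c:X\to Z$. As $\nu P_0$ is injective, $c$ extends to a
morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&X&\xra{u}&P^0&\xra{p'}&X'&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle c}&&\big\downarrow{\scriptstyle b}&&
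\big\downarrow{\scriptstyle c'}&&\\[2pt]
0&\to&Z&\longrightarrow&\nu P_0&\xra{\nu(up)}&Z'&\to&0.
\end{array}
\]
Then $\delta_3c'=c\delta_0$, so that
$\delta_0(e'c')=e\delta_3c'=\xi\delta_0$. In other words, the isomorphism
$\delta_0:X'\to X[1]$ of $\cs$ carries $e'c'$ to $\xi[1]$. Using
(\ref{eq:trace}) and (\ref{eq:pairing}), we conclude that
\begin{align*}
t_{X[1]}(\xi[1])=t_{X'}(e'c')&=\pair{c'}{p'}
=\pair{\nu(up)\,b}{\id_{P^0}}\\
&=\pair{b}{up}=\pair{c}{p}=t_X(\xi).
\end{align*}
This is T3), and the theorem is proved. \qed

\end{document}
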